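\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Tail}{\mathrm{Tail}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Higher differentiability via inner variations]{Higher differentiability
for the fractional $p$-Laplacian via inner variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35R09, 35B65; Secondary: 47G20, 49N60}
\keywords{fractional $p$-Laplacian, inner variations, regularity}

\begin{abstract}
We give a short proof of the higher differentiability theorem of Diening, Kim,
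Lee and Nowak for the fractional $p$-Laplace equation with right-hand side in
$L^{p'}$. It covers all $p\in(1,\infty)$ at once, with constants that stay
bounded as $s\to1$. Instead of differentiating the equation, we compare the
energy of the solution with that of two opposite inner variations. The same
argument recovers their results for differentiable data, with larger exponents
above the gradient level, and it applies to systems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Aim and scope}
The subject of this paper is the interior Sobolev regularity of weak solutions to
\begin{equation}\label{eq.main}
  (-\Delta_p)^su=f\quad\text{in }\Omega\subset\R^n,
\end{equation}
where $n\ge1$, $s\in(0,1)$, $p\in(1,\infty)$ and, formally,
\[
  (-\Delta_p)^su(x)=(1-s)\,\mathrm{P.V.}\int_{\R^n}
  \frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{n+sp}}\,dy .
\]
With this normalization, the limit $s\to1$ gives a multiple of the
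$p$-Laplacian. For the local equation with $f\in L^{p'}$, $p'=\frac p{p-1}$, it
is classical that solutions lie in $W^{\alpha,p}_{\loc}$ for all
$\alpha<\min\{p',2\}$, see \cite{Sim,BS}. If $p>2$ and $f\in W^{t,p'}$ with
$t>\frac{p-2}{p}$, every $\alpha<\frac{p+2}{p}$ is reached \cite{BS}.

Nonlocal counterparts of these facts were established by Diening, Kim, Lee and
Nowak \cite{DKLN}. Our aim is to derive their theorems from one energy identity.
The proof is self-contained apart from textbook facts on Sobolev spaces.

\subsection{Setup}
We work in the setting of \cite{DKLN}. The space $L^{p-1}_{sp}(\R^n)$ consists
of those $u\in L^1_{\loc}(\R^n)$ for which $|u(y)|^{p-1}(1+|y|)^{-n-sp}$ is
integrable. For a ball $B=B_r(x_0)$, let $(u)_B$ be the mean of $u$ over $B$ and
put
\begin{align*}
  \Tail(u;B)&=\bigg((1-s)r^{sp}\int_{\R^n\setminus B}
     \frac{|u(y)|^{p-1}}{|y-x_0|^{n+sp}}\,dy\bigg)^{\frac1{p-1}},\\
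  E(u;B)&=\bigg(\frac1{|B|}\int_B|u-(u)_B|^p\,dx\bigg)^{\frac1p}
     +\Tail(u-(u)_B;B).
\end{align*}
For $\alpha\in(0,1)$ we use the Gagliardo seminorm
\[
  [u]_{W^{\alpha,p}(B)}=\bigg(\int_B\int_B
  \frac{|u(x)-u(y)|^p}{|x-y|^{n+\alpha p}}\,dx\,dy\bigg)^{\frac1p}.
\]
To state estimates below and above the gradient level together, we also set
\[
  [u]_{W^{1,p}(B)}=\|\nabla u\|_{L^p(B)},\qquad
  [u]_{W^{\alpha,p}(B)}=[\nabla u]_{W^{\alpha-1,p}(B)}
  \quad\text{for }\alpha\in(1,2).
\]

\begin{definition}[Weak solutions]
Let $\Omega$ be open and $f\in L^{p'}_{\loc}(\Omega)$. A function
$u\in W^{s,p}_{\loc}(\Omega)\cap L^{p-1}_{sp}(\R^n)$ is a weak solution to
\eqref{eq.main} if
\[
  (1-s)\int_{\R^n}\int_{\R^n}
  \frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))(\psi(x)-\psi(y))}{|x-y|^{n+sp}}\,dx\,dy
  =\int_\Omega f\psi\,dx
\]
whenever $\psi\in W^{s,p}(\Omega)$ is compactly supported in $\Omega$. The
assumptions on $u$ make the left-hand side absolutely convergent.
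\end{definition}

\subsection{Main results}
In all statements, $p\in(1,\infty)$ and $0<s_0\le s<1$. The constants depend on
$s_0$ and not on $s$, so the estimates are stable as $s\to1$. We begin with the
main theorem of \cite{DKLN}.

\begin{theorem}[Non-differentiable data]\label{thm.1}
Let $u$ be a weak solution to \eqref{eq.main} with $f\in L^{p'}_{\loc}(\Omega)$,
and let
\[
  \alpha_0=\begin{cases}
    s_0p'&\text{if }p\ge2\text{ or }s_0p'\le1,\\
    2-(1-s_0)p&\text{if }p<2\text{ and }s_0p'>1.
  \end{cases}
\]
Then $u\in W^{\alpha,p}_{\loc}(\Omega)$ for every $\alpha\in(0,\alpha_0)$, and
there is $c=c(n,s_0,p,\alpha)$ such that
\[
  r^{\alpha-\frac np}[u]_{W^{\alpha,p}(B_r(x_0))}
  \le cE(u;B_{2r}(x_0))
  +cr^{\frac{sp}{p-1}-\frac np}\|f\|_{L^{p'}(B_{2r}(x_0))}^{\frac1{p-1}}
\]
for all balls $B_{2r}(x_0)\Subset\Omega$.
\end{theorem}

For $t\in(0,1)$ and a ball $B$ of radius $R$, we measure the data by\footnote{In
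\cite{DKLN} the last norm is printed with exponent $p$. Scaling requires $p'$.}
\[
  \|f\|_{\widetilde W^{t,p'}(B)}=[f]_{W^{t,p'}(B)}+R^{-t}\|f\|_{L^{p'}(B)}.
\]

\begin{theorem}[Differentiable data]\label{thm.2}
Let $u$ be a weak solution to \eqref{eq.main} with
$f\in W^{t,p'}_{\loc}(\Omega)$ for some $t\in(0,1)$, and let
\[
  \alpha_t=\begin{cases}
    \min\big\{\frac{s_0p+t}{p-1},\ s_0+\frac2p\big\}&\text{if }p\ge2,\\[1mm]
    \min\big\{\frac{s_0p+t}{p-1},\ 2-(1-s_0)p+t,\ 2-\frac{(1-s_0)p}2\big\}
      &\text{if }p<2.
  \end{cases}
\]
Then $u\in W^{\alpha,p}_{\loc}(\Omega)$ for every $\alpha\in(0,\alpha_t)$, and
there is $c=c(n,s_0,p,t,\alpha)$ such that
\[
  r^{\alpha-\frac np}[u]_{W^{\alpha,p}(B_r(x_0))}
  \le cE(u;B_{2r}(x_0))
  +cr^{\frac{sp+t}{p-1}-\frac np}
   \|f\|_{\widetilde W^{t,p'}(B_{2r}(x_0))}^{\frac1{p-1}}
\]
for all balls $B_{2r}(x_0)\Subset\Omega$.
\end{theorem}

\begin{remark}[Comparison of exponents]
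Theorem \ref{thm.2} contains both theorems of \cite{DKLN} on differentiable
data. To see this, put $q=\max\{p,2\}$ and $d=s_0p+t-(p-1)$. If $d\le0$, then
$\alpha_t=\frac{s_0p+t}{p-1}$, which is the exponent in \cite{DKLN}. If $d>0$,
the exponent in \cite{DKLN} equals $1+\frac dq$, whereas
\[
  \alpha_t=1+\min\Big\{\frac d{q-1},\frac{d+1-t}q\Big\}>1+\frac dq .
\]
The restrictions $t<\frac{s_0p}{p-2}$ for $p>2$ and $t<p-1$ for $p<2$ made there
are not needed. For $p>2$ and $s_0\to1$, the two entries of $\alpha_t$ meet at
$t=\frac{p-2}p$, the threshold of \cite{BS}.
\end{remark}

The proof also gives the following statement for vanishing data.

\begin{corollary}[Homogeneous case]\label{cor.hom}
If $f=0$, then Theorem \ref{thm.1} holds with $\alpha_0$ replaced by
$s_0+\frac2p$ for $p\ge2$, and by $2-\frac{(1-s_0)p}2$ for $p<2$.
\end{corollary}

\begin{remark}[Systems]
All proofs apply to $\R^N$-valued $u$ and $f$ if products are read as scalar
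products and constants are allowed to depend on $N$.
\end{remark}

\subsection{Previous results}
Higher Sobolev regularity for \eqref{eq.main} by finite differences goes back to
Brasco and Lindgren \cite{BL}, who considered $p\ge2$ and differentiable data.
For $f=0$, B\"ogelein, Duzaar, Liao, Molica Bisci and Servadei treated $p\ge2$
in \cite{BDLMS1} and $p\le2$ in \cite{BDLMS2}. When $f=0$ and $p>2$, the order
of differentiability in \cite{BDLMS1,DKLN} is
$\min\{\frac{sp}{p-2},s+\frac2p\}$, which Corollary \ref{cor.hom} exceeds for
$s<\frac{p-2}p$. When $f=0$ and $p<2$, the corollary exceeds the order
$\max\{1+\frac{sp}2,2-(1-s)p\}$ obtained in \cite{DKLN}.

Theorem \ref{thm.1} is due to \cite{DKLN}, where the optimality of the exponent
$sp'$ is also discussed. Later, B\"ogelein, Duzaar, Liao and Moring
\cite{BDLM1,BDLM2} proved Calder\'on--Zygmund estimates for $sp'>1$. In
\cite{BDLM2} they obtain $W^{1+\gamma,p}_{\loc}$-regularity for some $\gamma>0$
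under weaker integrability of $f$, by a comparison argument built on
\cite{BDLMS1,BDLMS2}. H\"older continuity of the gradient for $f=0$ and
$2\le p<\frac2{1-s}$ was shown by different methods in \cite{GJS}.

Closest to our method is the work of Borthagaray, Li and Nochetto \cite{BLN} on
the Dirichlet problem in Lipschitz domains. They follow the idea of Savar\'e
\cite{Sav} of deducing regularity from uniform convexity and the energy cost of
a localized translation, and they use the same maps $x\mapsto x+\eta(x)h$ as we
do. Their comparison is one-sided and costs $O(|h|)$, which gives the order
$s+1/\max\{p,2\}$ up to the boundary. The fact that two opposite deformations of
this kind together cost only $O(|h|^2)$ is known from the theory of nonlocal
minimal surfaces, see Savin and Valdinoci \cite{SV} and Cinti, Serra and
Valdinoci \cite[Lemma 2.1]{CSV}. See also \cite{Buc} for more general nonlocal
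energies.

\subsection{Technical approach and novelties}
The proof in \cite{DKLN} first replaces $u$ by a compactly supported function
and studies the regularity of the new right-hand side that this creates. It then
takes differences of the equation and estimates the terms produced by the
cut-off, with separate schemes for $p\ge2$ and $p\le2$ and for the two kinds of
data.

We avoid these steps by combining the two ideas just described. Let $u^{\pm h}$
be the function $u$ transported by $x\mapsto x\pm\eta(x)h$. Testing with
$u^{\pm h}-u$ and changing variables gives the identity \eqref{eq.identity}.
Its left-hand side controls second differences of $u$. Its right-hand side has
only two terms. In the first, the cut-off and the tail enter through a second
difference of the kernel, so this term is $O(|h|^2)$ by the basic energy bound
alone. The second is $\int f(u^h+u^{-h}-2u)\,dx$, which is linear in $u$. All
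exponents then come from one scalar inequality for the best order of
differentiability.

From \cite{DKLN} we keep the parameter $s_0$ and the idea of using, for $p<2$,
the differentiability already gained when applying H\"older's inequality. The
lemmas of Section \ref{sec.prelim} are standard, and we include their proofs.

\subsection{Outline}
Section \ref{sec.prelim} contains elementary tools and Section \ref{sec.comp}
the comparison argument. Theorem \ref{thm.1} is proved in Section \ref{sec.nd}.
Section \ref{sec.d} adds the one estimate needed for Theorem \ref{thm.2} and
also proves Corollary \ref{cor.hom}.

\section{Preliminaries}\label{sec.prelim}
We fix $n$, $p$ and $s_0$, and write $B_R=B_R(0)$ and
\[
  q=\max\{p,2\},\qquad \phi(X)=\tfrac1p|X|^p,\qquad A(X)=|X|^{p-2}X.
\]
For a function $g$ we put $Dg(x,y)=g(x)-g(y)$ and
\[
  \delta_hg=g(\cdot+h)-g,\qquad
  \delta_h^2g=\delta_hg+\delta_{-h}g=-\delta_h\delta_{-h}g .
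\]
With $d\mu=(1-s)|x-y|^{-n-sp}\,dx\,dy$, the weak formulation reads
\begin{equation}\label{eq.weak}
  \iint A(Du)D\psi\,d\mu=\int f\psi\,dx .
\end{equation}
The convexity of $\phi$ enters through the nonnegative quantity
\[
  \cB(X,Y)=\phi(Y)-\phi(X)-A(X)(Y-X).
\]

\begin{lemma}\label{lem.convex}
There is $c=c(p)$ such that for all measurable $U\subset\R^n$ and
$v,w\in L^p(U)$,
\[
  \|w-v\|_{L^p(U)}^q\le c\big(\|v\|_{L^p(U)}+\|w\|_{L^p(U)}\big)^{q-p}
  \int_U\cB(v,w)\,dx .
\]
\end{lemma}

\begin{proof}
For $Z=Y-X\ne0$, Taylor's formula gives
\[
  \cB(X,Y)\ge\min\{1,p-1\}\,|Z|^2\int_0^1(1-\theta)|X+\theta Z|^{p-2}\,d\theta .
\]
If $p<2$, we use $|X+\theta Z|\le|X|+|Y|$. If $p\ge2$, we use that
$|X+\theta Z|\ge|Z|/8$ for $\theta$ outside an interval of length $1/4$. In both
cases $|Z|^q\le c\,\cB(X,Y)(|X|+|Y|)^{q-p}$. Now raise this to the power $p/q$,
integrate, and apply H\"older's inequality.
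\end{proof}

\subsection{Embedding results}
The first lemma is a variant of \cite[Proposition 2.6]{BL}. Its factor
$1-\sigma$ is what makes our estimates stable as $s\to1$.

\begin{lemma}\label{lem.emb}
Let $\ell,\kappa\in[1,\infty)$, $\sigma\in(0,1)$, $R>0$, $h\ne0$ and
$g\in L^\ell(B_{R+4|h|})$. Then, with $c=c(n,\kappa)$,
\begin{equation}\label{eq.emb}
  \|\delta_hg\|_{L^\ell(B_R)}^\kappa\le c(1-\sigma)|h|^{\sigma\kappa}
  \int_{B_{2|h|}}\|\delta_zg\|_{L^\ell(B_{R+2|h|})}^\kappa
  \frac{dz}{|z|^{n+\sigma\kappa}} .
\end{equation}
In particular, taking $\kappa=\ell$,
\begin{equation}\label{eq.emb2}
  \|\delta_hg\|_{L^\ell(B_R)}\le c(1-\sigma)^{\frac1\ell}|h|^\sigma
  [g]_{W^{\sigma,\ell}(B_{R+4|h|})}.
\end{equation}
\end{lemma}

\begin{proof}
Write $N(z)=\|\delta_zg\|_{L^\ell(B_{R+2|h|})}$. For $0<\rho\le|h|$ let
$k=\lceil|h|/\rho\rceil\le2|h|/\rho$ and $e=h/k$, so that $|e|\le\rho$. For every
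$z\in B_\rho$,
\[
  \delta_hg(x)=\sum_{i=0}^{k-1}
  \big(\delta_zg(x+ie)+\delta_{e-z}g(x+ie+z)\big),
\]
and hence $\|\delta_hg\|_{L^\ell(B_R)}\le k(N(z)+N(e-z))$. Averaging the
$\kappa$-th power over $z\in B_\rho$, we get
\[
  \Big(\frac\rho{|h|}\Big)^\kappa\|\delta_hg\|_{L^\ell(B_R)}^\kappa
  \le c\rho^{-n}\int_{B_{2\rho}}N(z)^\kappa\,dz .
\]
Multiply by $\rho^{-1-\sigma\kappa}$ and integrate over $\rho\in(0,|h|)$. On the
left this produces the factor $|h|^{-\sigma\kappa}/(\kappa(1-\sigma))$. On the
right, use Fubini's theorem and
$\int_{|z|/2}^\infty\rho^{-n-1-\sigma\kappa}\,d\rho
\le2^{n+\kappa}|z|^{-n-\sigma\kappa}$.
\end{proof}

Next we record the classical dyadic decomposition of a function with small
second differences. Here $W^{0,\ell}=L^\ell$.

\begin{lemma}\label{lem.dyadic}
Let $\ell\in(1,\infty)$, $\beta\in(0,2)$, $R\in[1,2)$ and $0<h_0<2-R$. Assume
that
\[
  \|g\|_{L^\ell(B_2)}\le M\quad\text{and}\quad
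  \|\delta_h^2g\|_{L^\ell(B_R)}\le M|h|^\beta\ \text{ for }|h|\le h_0 .
\]
Then $g=\sum_{j\ge0}g_j$ in $L^\ell(B_R)$, where
$g_j\in C^\infty(\overline{B_R})$ and
\begin{equation}\label{eq.dyadic}
  \|g_j\|_{W^{\alpha,\ell}(B_R)}\le cM2^{j(\alpha-\beta)}
  \quad\text{for each }\alpha\in[0,2].
\end{equation}
Consequently $\|g\|_{W^{\alpha,\ell}(B_R)}\le cM$ for each $\alpha\in(0,\beta)$.
The constants depend only on $n,\ell,\alpha,\beta,R$ and $h_0$.
\end{lemma}

\begin{proof}
Let $\varrho_\varepsilon$ be an even standard mollifier supported in
$B_\varepsilon$, where $\varepsilon\le h_0$. As $\nabla^2\varrho_\varepsilon$ is
even and has integral zero, on $B_R$ we have
\[
  \varrho_\varepsilon*g-g=\frac12\int\varrho_\varepsilon(z)\,\delta_z^2g\,dz,
  \qquad
  \nabla^2(\varrho_\varepsilon*g)
  =\frac12\int\nabla^2\varrho_\varepsilon(z)\,\delta_z^2g\,dz .
\]
The $L^\ell(B_R)$-norms of these functions are thus at most $M\varepsilon^\beta$
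and $cM\varepsilon^{\beta-2}$. Put $\varepsilon_j=2^{-j}h_0$,
$g_0=\varrho_{\varepsilon_0}*g$ and
$g_j=(\varrho_{\varepsilon_j}-\varrho_{\varepsilon_{j-1}})*g$ for $j\ge1$. Then
$g=\sum_jg_j$ and
\[
  \|g_j\|_{L^\ell(B_R)}+2^{-2j}\|\nabla^2g_j\|_{L^\ell(B_R)}\le cM2^{-j\beta}.
\]
So \eqref{eq.dyadic} follows by taking $\varepsilon=2^{-j}$ in the interpolation
inequality
\[
  \|w\|_{W^{\alpha,\ell}(B_R)}\le c\varepsilon^{-\alpha}
  \big(\|w\|_{L^\ell(B_R)}+\varepsilon^2\|\nabla^2w\|_{L^\ell(B_R)}\big),
  \qquad0<\varepsilon\le1 .
\]
For integer $\alpha$ this inequality is \cite[Theorem 5.2]{AF}. For the other
values, splitting the Gagliardo integral at $|x-y|=\varepsilon$ gives
$[v]_{W^{\theta,\ell}}\le c\varepsilon^{-\theta}\|v\|_{L^\ell}
+c\varepsilon^{1-\theta}\|\nabla v\|_{L^\ell}$ for $\theta\in(0,1)$, which we
apply to $v=w$ or $v=\nabla w$.
\end{proof}

\subsection{Normalized solutions}
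We call $(s,u,f)$ a \emph{normalized solution} if $s\in[s_0,1)$, the function
$u\in W^{s,p}(B_2)\cap L^{p-1}_{sp}(\R^n)$ is a weak solution to \eqref{eq.main}
in $B_2$, and
\[
  \|u\|_{L^p(B_2)}\le1,\qquad\Tail(u;B_2)\le1,\qquad\|f\|_{L^{p'}(B_2)}\le1 .
\]
From now on $(s,u,f)$ ranges over a set $\cS$ of normalized solutions. For
Theorem \ref{thm.1}, this will be the set of all of them.

\textbf{Convention.} The constants $c$, and the bound on $|h|$ implicit in the
words ``for small $h$'', may depend on $n,p,s_0$, on the set $\cS$, and on radii
and exponents fixed beforehand. They never depend on $h$ or on the element
$(s,u,f)\in\cS$.

\begin{definition}
A number $\beta\in(0,2)$ is \emph{admissible} for $\cS$ if, for each
$R\in[1,2)$,
\[
  \|\delta_h^2u\|_{L^p(B_R)}\le c|h|^\beta
  \quad\text{for small }h\text{ and all }(s,u,f)\in\cS .
\]
We denote by $\beta_*$ the supremum of the admissible numbers.
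\end{definition}

By Lemma \ref{lem.dyadic},
\begin{equation}\label{eq.goal}
  \|u\|_{W^{\alpha,p}(B_R)}\le c
  \quad\text{for each }\alpha\in(0,\beta_*)\text{ and }R\in[1,2).
\end{equation}
Our task is therefore to bound $\beta_*$ from below. The starting point is the
usual Caccioppoli estimate, compare \cite{DKP}.

\begin{lemma}\label{lem.cacc}
For $1\le R<R'\le2$ we have
\begin{gather}
  \iint_{B_R\times B_{R'}^c}(|u(x)|+|u(y)|)^{p-1}|u(x)|\,d\mu\le c,
  \label{eq.tail}\\
  \iint_{B_R\times B_R}|Du|^p\,d\mu\le c,\label{eq.cacc}\\
  \|\delta_hu\|_{L^p(B_R)}\le c|h|^s\quad\text{for small }h.\label{eq.start}
\end{gather}
In particular, $s_0$ is admissible.
\end{lemma}

\begin{proof}
On $B_R\times B_{R'}^c$ we have $|x-y|\ge(1-R/R')|y|$. Moreover, the
normalization and $s\ge s_0$ give
$(1-s)\int_{B_1^c}(1+|u(y)|^{p-1})|y|^{-n-sp}\,dy\le c$. Hence the integral in
\eqref{eq.tail} is at most $c\int_{B_R}(|u|^p+|u|)\,dx\le c$.

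Take $\xi\in C_c^\infty(B_2)$ with $0\le\xi\le1$ and $\xi=1$ on $B_R$, and test
\eqref{eq.weak} with $\xi^pu$. The right-hand side and, by \eqref{eq.tail}, the
contribution from outside $B_2\times B_2$ are bounded in modulus by $c$. For
$x,y\in B_2$ we may assume $\xi(x)\ge\xi(y)$ by symmetry. Then
$|D(\xi^p)|\le c\,\xi(x)^{p-1}|x-y|$, and Young's inequality gives
\begin{align*}
  A(Du)D(\xi^pu)&=\xi(x)^p|Du|^p+A(Du)u(y)D(\xi^p)\\
  &\ge\tfrac12\xi(x)^p|Du|^p-c|u(y)|^p|x-y|^p .
\end{align*}
The $\mu$-integral of $|u(y)|^p|x-y|^p$ over $B_2\times B_2$ is at most
$(1-s)\int_{B_4}|z|^{p-sp-n}\,dz\le c$. This proves \eqref{eq.cacc}. Finally,
\eqref{eq.start} follows from \eqref{eq.emb2} with $\sigma=s$ and
\eqref{eq.cacc} on a larger ball.
\end{proof}

\section{Comparison arguments}\label{sec.comp}
For each $R\in[1,2)$ we fix radii $R<R_1<R_2<R_3<2$ and a function
$\eta\in C_c^\infty(B_{R_2})$ with $\eta=1$ on $B_{R_1}$. For
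$|h|\,\|\nabla\eta\|_{L^\infty}\le\frac12$, the map
\[
  T_h(x)=x+\eta(x)h
\]
is a smooth bi-Lipschitz diffeomorphism of $\R^n$ with Jacobian
$1+h\cdot\nabla\eta\in[\frac12,\frac32]$. It is the identity outside the support
of $\eta$, so it maps each of $B_{R_2}$, $B_{R_3}$ and $B_2$ onto itself. We
write
\[
  g^h=g\circ T_h^{-1},\qquad L_hg=g^h+g^{-h}-2g .
\]
The next lemma is the heart of the proof, and the last place where the equation
is used.

\begin{lemma}\label{lem.comp}
For small $h$,
\[
  \iint\cB(Du,Du^h)\,d\mu\le c|h|^2+\bigg|\int_{B_{R_2}}fL_hu\,dx\bigg| .
\]
\end{lemma}

\begin{proof}
The total energy of $u$ may be infinite, so we first subtract a part which
$T_h$ does not move. Define
\[
  G(x,y)=\begin{cases}
    \phi(u(x)-u(y))&\text{on }B_{R_3}\times B_{R_3},\\
    \phi(u(x)-u(y))-\phi(u(y))&\text{on }B_{R_2}\times B_{R_3}^c,\\
    \phi(u(x)-u(y))-\phi(u(x))&\text{on }B_{R_3}^c\times B_{R_2},\\
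    0&\text{elsewhere}.
  \end{cases}
\]
By \eqref{eq.cacc}, the mean value theorem and \eqref{eq.tail}, we have
$\iint|G|\,d\mu\le c$. Each of the four regions is invariant under
$T_h\times T_h$. In the second region $T_h$ fixes $y$, in the third it fixes
$x$, and in the fourth it fixes both points. Therefore, on all of
$\R^n\times\R^n$,
\[
  \phi(Du^h(x,y))-\phi(Du(x,y))=G(T_h^{-1}x,T_h^{-1}y)-G(x,y).
\]
A change of variables now gives
\begin{equation}\label{eq.change}
  \iint\big(\phi(Du^h)-\phi(Du)\big)\,d\mu=\iint G\,(k_h-1)\,d\mu,
\end{equation}
where
\[
  k_h(x,y)=\big(1+h\cdot\nabla\eta(x)\big)\big(1+h\cdot\nabla\eta(y)\big)
  \bigg|\frac{x-y}{|x-y|}+\frac{\eta(x)-\eta(y)}{|x-y|}\,h\bigg|^{-n-sp}.
\]
The vector in the last factor has length in $[\frac12,\frac32]$, and the
coefficient of $h$ in it is bounded by $\|\nabla\eta\|_{L^\infty}$. Hence $k_h$
and its second derivatives with respect to $h$ are bounded uniformly in $x$, $y$
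and $s$. In particular the integrals in \eqref{eq.change} converge absolutely,
and since $k_0=1$,
\[
  |k_h+k_{-h}-2|\le c|h|^2 .
\]

The function $u^h-u$ lies in $W^{s,p}(B_2)$ and has compact support in $B_2$.
Subtract \eqref{eq.weak} with $\psi=u^h-u$ from \eqref{eq.change}, do the same
for $-h$, and add. The result is
\begin{equation}\label{eq.identity}
\begin{aligned}
  &\iint\big(\cB(Du,Du^h)+\cB(Du,Du^{-h})\big)\,d\mu\\
  &\qquad=\iint G\,(k_h+k_{-h}-2)\,d\mu-\int_{B_{R_2}}fL_hu\,dx .
\end{aligned}
\end{equation}
As $\cB\ge0$, the lemma follows.
\end{proof}

Near $B_R$, the function $u^h$ is a translate of $u$. This turns Lemma
\ref{lem.comp} into a bound for second differences.

\begin{lemma}\label{lem.step}
Let $m\in(0,2]$, and assume that for each $R\in[1,2)$,
\begin{equation}\label{eq.data}
  \bigg|\int_{B_{R_2}}fL_hu\,dx\bigg|\le c|h|^m\quad\text{for small }h.
\end{equation}
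Then
\begin{equation}\label{eq.step}
  q\beta_*\ge s_0p+(q-p)\min\{\beta_*,1\}+m .
\end{equation}
\end{lemma}

\begin{proof}
Fix $R\in[1,2)$ and $0<\gamma_0<\min\{\beta_*,1\}$. Define $\gamma$ and $\sigma$
by
\[
  \gamma=\max\{s,\gamma_0\},\qquad\sigma q=sp+(q-p)\gamma ,
\]
so that $s\le\sigma<1$. For small $z$ we have
\begin{equation}\label{eq.first}
  \|\delta_zu\|_{L^p(B_{R_1})}\le c|z|^\gamma .
\end{equation}
Indeed, this holds with exponent $s$ by \eqref{eq.start}, and with exponent
$\gamma_0$ by \eqref{eq.goal} and \eqref{eq.emb2}.

Let $h\ne0$ be small with $R+5|h|\le R_1$. Then $u^h=u(\cdot-h)$ on
$B_{R+4|h|}$. For $|z|<2|h|$ and $U=B_{R+2|h|}$, Lemma \ref{lem.convex} and
\eqref{eq.first} thus yield
\[
  \|\delta_z\delta_{-h}u\|_{L^p(U)}^q=\|\delta_zu^h-\delta_zu\|_{L^p(U)}^q
  \le c|z|^{(q-p)\gamma}\int_U\cB(\delta_zu,\delta_zu^h)\,dx .
\]
We insert this into \eqref{eq.emb} with $g=\delta_{-h}u$, $\ell=p$ and
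$\kappa=q$, recalling that the constant there does not depend on $\sigma$. Using
$1-\sigma\le1-s$, Lemma \ref{lem.comp} and \eqref{eq.data}, we obtain
\begin{align*}
  \|\delta_h^2u\|_{L^p(B_R)}^q
  &\le c(1-\sigma)|h|^{\sigma q}\int_{B_{2|h|}}\int_U
     \cB(\delta_zu,\delta_zu^h)\,\frac{dx\,dz}{|z|^{n+sp}}\\
  &\le c|h|^{\sigma q}\iint\cB(Du,Du^h)\,d\mu\le c|h|^{\sigma q+m}.
\end{align*}
Since $\sigma q\ge s_0p+(q-p)\gamma_0$, the number
$\frac1q(s_0p+(q-p)\gamma_0+m)\in(0,2)$ is admissible. Letting
$\gamma_0\uparrow\min\{\beta_*,1\}$ gives \eqref{eq.step}.
\end{proof}

\section{Non-differentiable data}\label{sec.nd}
It remains to verify \eqref{eq.data}, which is a linear estimate. In the two
remaining lemmas, all norms and integrals are taken over $B_{R_2}$.

\begin{lemma}\label{lem.data}
If $\beta$ is admissible, then \eqref{eq.data} holds with $m=\beta$.
\end{lemma}

\begin{proof}
Let $g\in C^2(\overline{B_{R_2}})$. By the implicit function theorem,
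$T_h^{-1}(x)$ is smooth in $(h,x)$. Taylor's formula and the chain rule give
\[
  L_hg=\int_{-1}^1(1-|\theta|)\,\partial_\theta^2g^{\theta h}\,d\theta,\qquad
  |\partial_\theta^2g^{\theta h}|
  \le c|h|^2\big(|\nabla g|+|\nabla^2g|\big)\circ T_{\theta h}^{-1}.
\]
Since the Jacobians are bounded, we conclude that
\begin{equation}\label{eq.L}
  \|L_hg\|_{L^p}\le c\min\big\{\|g\|_{L^p},\,|h|^2\|g\|_{W^{2,p}}\big\},
\end{equation}
where the first bound holds for every $g\in L^p$. Decomposing $u=\sum_ju_j$ on
$B_{R_2}$ by Lemma \ref{lem.dyadic} and using $0<\beta<2$, we find
\[
  \|L_hu\|_{L^p}\le c\sum_{j\ge0}2^{-j\beta}\min\{1,2^j|h|\}^2\le c|h|^\beta .
\]
Now apply H\"older's inequality and $\|f\|_{L^{p'}}\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.1}]
Let $\cS$ be the set of all normalized solutions. It is determined by $n$, $p$
and $s_0$. By Lemma \ref{lem.data} we may take for $m$ in \eqref{eq.step} any
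admissible number, so
\[
  q\beta_*\ge s_0p+(q-p)\min\{\beta_*,1\}+\beta_* .
\]
If $p\ge2$ or $\beta_*\le1$, this says $\beta_*\ge s_0p'$. Otherwise it says
$\beta_*\ge2-(1-s_0)p$. For $p<2$ the number $2-(1-s_0)p=(2-p)+(p-1)s_0p'$ lies
between $1$ and $s_0p'$, so $\alpha_0$ is the smaller of these two bounds. Thus
$\beta_*\ge\alpha_0$ in all cases. By \eqref{eq.goal}, every normalized solution
satisfies
\begin{equation}\label{eq.final}
  \|u\|_{W^{\alpha,p}(B_1)}\le c(n,s_0,p,\alpha)
  \quad\text{for }\alpha\in(0,\alpha_0).
\end{equation}

Now let $u$ be any weak solution and $B_{2r}(x_0)\Subset\Omega$. Put
\[
  \lambda_0=(1+|B_2|)E(u;B_{2r}(x_0))
  +r^{\frac{sp}{p-1}-\frac np}\|f\|_{L^{p'}(B_{2r}(x_0))}^{\frac1{p-1}} .
\]
For $\lambda>\lambda_0$, the functions
\begin{equation}\label{eq.scale}
  \tilde u(x)=\frac{u(x_0+rx)-(u)_{B_{2r}(x_0)}}\lambda,\qquad
  \tilde f(x)=\frac{r^{sp}f(x_0+rx)}{\lambda^{p-1}}
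\end{equation}
form a normalized solution $(s,\tilde u,\tilde f)$. Hence \eqref{eq.final} gives
$r^{\alpha-\frac np}[u]_{W^{\alpha,p}(B_r(x_0))}\le c\lambda$, and we let
$\lambda\downarrow\lambda_0$. As the ball was arbitrary,
$u\in W^{\alpha,p}_{\loc}(\Omega)$.
\end{proof}

\section{Differentiable data}\label{sec.d}
If $f$ has some differentiability, we can also let $L_h$ act on $f$. This
improves Lemma \ref{lem.data} as follows.

\begin{lemma}\label{lem.data2}
Let $t\in(0,1)$ and let $\cS$ be the set of normalized solutions with
$[f]_{W^{t,p'}(B_2)}\le1$. If $\beta$ is admissible, then \eqref{eq.data} holds
for every $m\in(0,\min\{\beta+t,2\})$.
\end{lemma}

\begin{proof}
A change of variables shows that $\int\psi L_hg\,dx=\int gL_h^*\psi\,dx$, where
\[
  L_h^*\psi=(1+h\cdot\nabla\eta)\,\psi\circ T_h
  +(1-h\cdot\nabla\eta)\,\psi\circ T_{-h}-2\psi .
\]
This is again a second difference in $h$. As for \eqref{eq.L}, Taylor's formula
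gives $\|L_h^*\psi\|_{L^{p'}}\le c|h|^2\|\psi\|_{W^{2,p'}}$ for
$\psi\in C^2(\overline{B_{R_2}})$.

By \eqref{eq.emb2}, $\|\delta_h^2f\|_{L^{p'}}\le c|h|^t$ for small $h$. So Lemma
\ref{lem.dyadic} provides decompositions $f=\sum_if_i$ in $L^{p'}$ and
$u=\sum_ju_j$ in $L^p$, with exponents $t$ and $\beta$ respectively. Write
$m=a+b$ with $0<a<t$ and $0<b<\beta$. From \eqref{eq.dyadic}, \eqref{eq.L}, the
bound for $L_h^*$ and $a+b\le2$, we get
\begin{align*}
  \bigg|\int f_iL_hu_j\,dx\bigg|
  &\le c\,2^{-it-j\beta}\min\{1,2^i|h|,2^j|h|\}^2\\
  &\le c\,2^{-it-j\beta}(2^i|h|)^a(2^j|h|)^b
  =c\,2^{-i(t-a)}2^{-j(\beta-b)}|h|^m .
\end{align*}
Summing over $i,j\ge0$ proves \eqref{eq.data}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.2}]
Take $\cS$ as in Lemma \ref{lem.data2}. That lemma and Lemma \ref{lem.step} give
\[
  q\beta_*\ge s_0p+(q-p)\min\{\beta_*,1\}+\min\{\beta_*+t,2\}.
\]

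\textbf{In case of $\beta_*+t\ge2$:} Here $\beta_*>1$. We obtain
$\beta_*\ge s_0+\frac2p$ if $p\ge2$, and $\beta_*\ge2-\frac{(1-s_0)p}2$ if
$p<2$.

\textbf{In case of $\beta_*+t<2$:} We obtain $\beta_*\ge\frac{s_0p+t}{p-1}$ if
$p\ge2$ or $\beta_*\le1$, and $\beta_*\ge2-(1-s_0)p+t$ otherwise.

Thus $\beta_*\ge\alpha_t$. We conclude as before from \eqref{eq.goal} and the
scaling \eqref{eq.scale}, which produces an element of $\cS$ as soon as
\[
  \lambda>(1+|B_2|)E(u;B_{2r}(x_0))+r^{\frac{sp+t}{p-1}-\frac np}
  \big(2\|f\|_{\widetilde W^{t,p'}(B_{2r}(x_0))}\big)^{\frac1{p-1}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.hom}]
Let $\cS$ be the set of normalized solutions with $f=0$. Then \eqref{eq.data},
and hence \eqref{eq.step}, holds with $m=2$. For $p\ge2$ this gives
$\beta_*\ge s_0+\frac2p$. For $p<2$ it gives first $\beta_*>1$ and then
$\beta_*\ge2-\frac{(1-s_0)p}2$. The estimate follows from \eqref{eq.goal} and
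\eqref{eq.scale}.
\end{proof}

\end{document}
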